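\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{A}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{A.\arabic{quoted}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\T}{\mathbb T}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Thurston's criterion for Siegel rational maps]
{A Short Proof of Thurston's Criterion for Rational Maps with a Bounded Type Siegel Disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of G.~Zhang's theorem that a branched covering with a
rotation disk of bounded type, postcritically finite outside that disk, is
realized by a rational map exactly when it has no Thurston obstruction outside
the disk. The estimates near the invariant circle in the original proof are
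replaced by one observation: after a barycentric normalization, the points of
the circle where the approximating Blaschke products degenerate give rise to a
finite invariant set of a circle homeomorphism without periodic points.
\end{abstract}

\maketitle

\section{Introduction}

For an orientation-preserving branched covering $f$ of the sphere $\hC$, of
degree at least two, write $\Omega_f$ for the set of critical points and
$$P_f=\overline{\bigcup_{k\ge1}f^k(\Omega_f)}$$
for the postcritical set. A simple closed curve in $\hC-P_f$ is
\emph{non-peripheral} if at least two points of $P_f$ lie on each side of it. A
\emph{multicurve} $\Gamma=\{\gamma_1,\dots,\gamma_k\}$ is a family of disjoint
non-peripheral curves, no two of them homotopic. Its \emph{Thurston matrix} has
entries
$$M_{ij}=\sum_\delta \frac1{\deg(f:\delta\to\gamma_j)},$$
where $\delta$ runs over the components of $f^{-1}(\gamma_j)$ homotopic to
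$\gamma_i$. Let $\lambda(\Gamma)$ be the spectral radius of $M$. We call $\Gamma$
a \emph{Thurston obstruction} if $\lambda(\Gamma)\ge1$ and $\Gamma$ is
\emph{stable}, that is, every non-peripheral component of $f^{-1}(\Gamma)$ is
homotopic to a member of $\Gamma$.

When $P_f$ is finite and the orbifold is hyperbolic, Thurston's theorem says that
nothing else prevents $f$ from being equivalent to a rational map \cite{DH}.
Cui and Tan \cite{CT} and Zhang and Jiang \cite{ZJ} extended the criterion to maps
with attracting cycles. Zhang \cite{Zh1} extended it to maps with a Siegel disk,
and a later version \cite{Zh2} allows attracting cycles as well. The Siegel case
underlies Wang's characterization of maps with a Herman ring \cite{W} and the
matings of Fu and Zhang \cite{FZ}.

Our aim is a short proof of the criterion of \cite{Zh1}. Let $\Delta$ be the unit
disk, $\T$ its boundary, and $R_t(z)=e^{2\pi it}z$. Fix an irrational
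$0<\theta<1$ of \emph{bounded type}, meaning that its continued fraction has
bounded entries.

\begin{definition}
A rational map $g$ belongs to $R_\theta^{geom}$ if it has a fixed Siegel disk
$D_g$ of rotation number $\theta$, the boundary of $D_g$ is a quasicircle, and
$P_g-\overline{D_g}$ is finite.
\end{definition}

\begin{definition}
An orientation-preserving branched covering $f$ belongs to $R_\theta^{top}$ if
$f=R_\theta$ on $\Delta$, some critical point of $f$ lies on $\T$, and
$P_f-\overline\Delta$ is finite.
\end{definition}

\begin{definition}
A map $g\in R_\theta^{geom}$ \emph{realizes} $f\in R_\theta^{top}$ if
$f=\phi_1^{-1}\circ g\circ\phi_2$ for two homeomorphisms which are isotopic rel
$P_f$ and restrict to the same conformal isomorphism $\Delta\to D_g$.
\end{definition}

\begin{A}[Zhang]
A map $f\in R_\theta^{top}$ is realized by some $g\in R_\theta^{geom}$ if and only
if it has no Thurston obstruction in $\hC-\overline\Delta$.
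\end{A}

Necessity follows from a theorem of McMullen. For sufficiency we keep the outer
frame of \cite{Zh1}. We reflect $f$ in $\T$ to get a symmetric map $F$, parking
the orbits that enter $\Delta$ on an arc which maps to $\T$. We approximate $F$ by
postcritically finite maps $F_n$, realize these by Blaschke products $G_n$, pass
to a limit, and perform the surgery of \cite{Do}. The difficulty lies inside this
frame, and three things are done differently.

The main one is the compactness of $\{G_n\}$. In \cite{Zh1} it rests on a lower
bound for the lengths of geodesics that cross $\T$, reached through Lemmas
2.5--2.12 of that paper. We take the limit first, and allow it to lose degree.
If $G_n$ is normalized to have mean zero on $\T$, the limit $G$ is not constant,
and monotonicity then makes it a circle homeomorphism of rotation number
$\theta$. The points of $\T$ at which marked points collide form a finite
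$G$-invariant set, so there are none ($\S$2.3). Only the usual Thurston inequality
for curves away from $\T$ remains.

Secondly, $F_n$ is shown to be unobstructed by counting intersections with $\T$,
with no analysis of the pullback iteration ($\S$2.2). Thirdly, the approximations
need not respect any orbit relation on $\T$, and the isotopy class of the limit is
identified on finitely many loops ($\S$2.4).

Several tools are borrowed. The intersection count begins as in the work of
Pilgrim and Tan \cite{PT}, and the inequality in Lemma~\ref{injective} is that of
\cite[\S8]{DH}. Limits of rational maps with loss of degree are studied by DeMarco
\cite{DeM}. Conformal barycenters were used to normalize Blaschke products in
\cite{Zh3} and to study degenerating rational maps in \cite{Lu}. The classical
theorems that we quote are stated in $\S$3. We use no lemma of
\cite{Zh1,Zh2,Zh3}. The other results of \cite{Zh1}, on rigidity and on quadratic
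maps, are not treated here.

\section{Realization of the Prescribed Combinatorics}

\subsection{The symmetric model and its approximations}

\subsubsection{Conventions}
Fix $f\in R_\theta^{top}$ of degree $d$ with no obstruction outside
$\overline\Delta$, and fix a critical point $c\in\T$. Its orbit is dense in $\T$,
so $\T\subset P_f$. Put $E=\hC-\Delta$ and $z^*=1/\bar z$. A map is
\emph{symmetric} if it commutes with $z\mapsto z^*$. Homeomorphisms preserve
orientation, composition is often written as a product, and distances are
spherical. If a simple closed curve $\gamma$ misses $\T$, then $D(\gamma)$ denotes
the side of $\gamma$ which misses $\T$.

Stability can be ignored when we look for obstructions. Indeed, a multicurve
with $\lambda\ge1$ contains one with $\lambda\ge1$ whose matrix is irreducible. Each
member of the latter is homotopic to a preimage of a member. So the sets of
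non-peripheral classes in its iterated preimages increase, and they stabilize at
an obstruction.

To \emph{fold} a homotopy onto $E$ is to replace each value $z\in\Delta$ by $z^*$.
Folding onto $E$ or $\overline\Delta$ gives the following fact.
\begin{itemize}
\item[(F)] Let $W\subset\T$ and $Q=Q^*\subset\hC-\T$ be finite, with $|W|\ge2$. If
two non-peripheral curves in $\hC-(W\cup Q)$ are homotopic there and both miss
$\T$, then they are homotopic in $\hC-(\T\cup Q)$.
\end{itemize}
(The two curves enclose the same points of $Q$, so they are on the same side of
$\T$.)

\subsubsection{The map $F$}
Let $P=P_f-\overline\Delta$ and $A=f(\Omega_f\cup P)\cap\Delta$. Both sets are
finite. As $c$ is critical, there is an arc $J\subset f^{-1}(\T)$ starting at $c$
and otherwise outside $\overline\Delta$. Choose a homeomorphism $s$ of $\hC$ which
is the identity on $E$ and has $s(A)\subset J^*$. Let $F$ be the symmetric map with
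$$F=s\circ f\quad\text{on }E.$$
It is a branched covering of degree $2d-1$, equal to $R_\theta$ on $\T$. A point of
$\T$ of local degree $m$ for $f$ has local degree $2m-1$ for $F$. Put
$$B=s(A)\cup s(A)^*,\qquad Q=P\cup P^*\cup B .$$
Since $F(B)\subset\T$, we have $P_F=\T\cup Q$.

\begin{lemma}\label{off}
Every multicurve $\Gamma$ in $\hC-(\T\cup Q)$ has $\lambda(\Gamma)<1$ for $F$.
\end{lemma}

\begin{proof}
Suppose that $\lambda(\Gamma)\ge1$, with irreducible matrix. Each
$\gamma\in\Gamma$ is homotopic to a component of $F^{-1}(\Gamma)$, and such a
component misses the connected set $\T\cup J\cup J^*\subset F^{-1}(\T)$. Hence
$D(\gamma)\cap B=\emptyset$.

If $x\in\Omega_F\cup Q$ and $F(x)$ lie on opposite sides of $\T$, then $F(x)\in B$.
So a component of $F^{-1}(D(\gamma))$ on the side of $\T$ opposite to $\gamma$
contains no point of $\Omega_F\cup Q$. It is therefore a disk whose boundary is
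null-homotopic. By irreducibility all of $\Gamma$ lies on one side of $\T$, and by
symmetry we may take this side to be $E$.

The disks $D(\gamma)$ now meet $Q$ only in $P$, so $\Gamma$ is a multicurve for
$f$. Since $f^{-1}(\Gamma)=F^{-1}(\Gamma)\cap E$, with the same degrees, its matrix
for $f$ dominates its matrix for $F$. This contradicts the hypothesis on $f$.
\end{proof}

\subsubsection{The maps $F_n$}
Choose a finite set $V\subset\T$ with $|V|\ge3$ which contains
$F(\Omega_F\cup Q)\cap\T$. Take fractions $p_n/q_n\to\theta$ in lowest terms, with
$q_n>|Q|+4$. After discarding finitely many $n$, there are homeomorphisms
$\zeta_n\to\id$ of $\T$ such that the image $O_n$ of the $q_n$-th roots of unity
contains $R_\theta^{-1}(V)$. On $\T$ put
$$\eta_n=\zeta_n\,R_{p_n/q_n}\,\zeta_n^{-1}R_\theta^{-1}.$$
Interpolate the argument linearly across a thin symmetric annulus that misses $Q$.
This extends $\eta_n$ to a symmetric homeomorphism of $\hC$ supported in the
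annulus. It is joined to the identity by an isotopy of such maps, whose tracks
have diameters tending to zero with $n$. Set
$$F_n=\eta_n\circ F .$$
On $\T$ this map is conjugate to $R_{p_n/q_n}$, and $O_n$ is a cycle containing
all the critical points on $\T$. The postcritical set of $F_n$ is
$P_n=O_n\cup Q$. The components of $\T-O_n$ will be called \emph{edges}.

\subsection{The maps $F_n$ are unobstructed}

\begin{lemma}\label{unobstructed}
$F_n$ has no Thurston obstruction.
\end{lemma}

\begin{proof}
Write $p=p_n$ and $q=q_n$, and number the edges $e_j$ cyclically, so that
$F_n(e_j)=e_{j+p}$. Suppose that $\lambda(\Gamma)\ge1$, with irreducible matrix.
Represent $\Gamma$ by geodesics of $\hC-P_n$. The edges are geodesics too, so each
$\gamma\in\Gamma$ minimizes $i(\gamma)=|\gamma\cap\T|$ in its homotopy class.

As $F_n$ is a bijection of $\T$, the set $F_n^{-1}(\delta)$ meets $\T$ in exactly
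$i(\delta)$ points. Thus $i(\gamma)\le i(\delta)$ whenever $\gamma$ is homotopic to
a component of $F_n^{-1}(\delta)$. By irreducibility, $i$ is constant on $\Gamma$.
It is not zero, by (F) and Lemma~\ref{off}, because $\eta_n$ does not change the
homotopy class of a curve in $\hC-(\T\cup Q)$.

Consequently each $\delta\in\Gamma$ has exactly one preimage component $\delta'$
homotopic to a member of $\Gamma$, and $i(\delta')=i(\delta)$. The Thurston matrix is
then a cyclic permutation matrix with weights $1/\deg(\delta'\to\delta)$, and
$\lambda\ge1$ forces all these degrees to be one. So $F_n$ maps the arcs of
$\delta'-\T$ onto the arcs of $\delta-\T$. It keeps each arc on its side of $\T$,
since it is a local homeomorphism along the edges.

Say that an arc has \emph{type} $\{j,k\}$ if its ends lie on $e_j$ and $e_k$.
Homotopic curves in minimal position have the same types of arcs on each side
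of $\T$. Hence, on each side, the set of types occurring in $\Gamma$ is invariant
under adding $p$ to both indices. It is therefore invariant under adding $1$.
Arcs of types $\{j,k\}$ and $\{j+1,k+1\}$ on the same side would cross unless
$k-j\equiv0,\pm1 \pmod q$. If a type $\{j,j\}$ occurred, we would have $q$ disjoint
half-disks, each cut off from an edge by an arc. By minimality each would contain a
point of $Q$, which is impossible.

So exactly the types $\{j,j+1\}$ occur, all of them on both sides. For $v\in O_n$,
the innermost arc around $v$ on either side joins the two points of
$\Gamma\cap\T$ adjacent to $v$. These two arcs form a member of $\Gamma$, which
bounds a disk meeting $O_n$ only in $v$. The $q$ disks so obtained are disjoint, and
each contains a point of $Q$ because its boundary is non-peripheral. This
contradicts $q>|Q|$.
\end{proof}

\begin{proposition}\label{finite}
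There are symmetric homeomorphisms $\phi_n,\psi_n$, preserving $E$ and isotopic rel
$P_n$, such that $G_n=\phi_nF_n\psi_n^{-1}$ is rational. They are also homotopic as
maps $E-P_n\to E-\phi_n(P_n)$, by a homotopy in which each edge $e$ stays in
$\phi_n(e)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thurston}, the pullback map of $F_n$ has a unique fixed point.
Reflection commutes with the pullback map, so it fixes this point. Let $\phi_n$ be
the extremal quasiconformal representative of the point which fixes three chosen
points of $O_n$. It is symmetric, by Teichm\"uller's uniqueness theorem. Let
$\psi_n$ be the homeomorphism fixing the same three points for which
$\phi_nF_n\psi_n^{-1}$ is rational. It is unique, hence symmetric, and it is isotopic
to $\phi_n$ rel $P_n$. Both maps preserve $\T$ and its orientation, and thus $E$.

Replace the tracks of the isotopy by hyperbolic geodesics of $\hC-\phi_n(P_n)$. The
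resulting homotopy does not depend on the isotopy, since the fundamental group has
trivial center. So it is symmetric, and it keeps $e$ in $\phi_n(e)$. Now fold it onto
$E$.
\end{proof}

\subsection{Convergence of the Blaschke products $G_n$}
We pass to subsequences without changing notation. We are free to postcompose
$\phi_n$ and $\psi_n$ with the same M\"obius automorphism of $\Delta$.

\subsubsection{The limit on the circle}

\begin{lemma}\label{circle}
We can arrange that $G_n$ converges to a nonconstant symmetric rational map $G$,
locally uniformly off a finite set. Moreover, $\phi_n$ and $\psi_n$ converge uniformly
on $\T$ to a quasisymmetric homeomorphism $h$, and $Gh=hR_\theta$.
\end{lemma}

\begin{proof}
The homeomorphism $G_n|\T$ has rotation number $p_n/q_n$, and so no fixed point. By
Brouwer's theorem its barycentric extension (Theorem~\ref{DE}) fixes a point of
$\Delta$. Moving that point to $0$, we get
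$$\int_\T G_n(z)\,|dz|=0 .$$
Take a projective limit of the coefficients of $G_n$ and cancel common factors.
Then $G_n\to G$ locally uniformly off a finite set, where $G$ is a symmetric
rational map, possibly of lower degree. We have $|G|=1$ on $\T$, and
$\int_\T G\,|dz|=0$ by bounded convergence. Hence $G$ is not constant.

By Helly's theorem, suitable lifts of $G_n|\T$ to $\mathbb R$ converge pointwise to
a nondecreasing function $u$ with $u(x+1)=u(x)+1$. Off a discrete set $u$ lifts
$G|\T$, so its jumps are integers. A jump at $x$ would make $u$ constant on
$(x,x+1)$, and then $G$ would be constant. Thus $u$ is continuous, and the
convergence is uniform. Also $u$ is strictly increasing, as $G$ is nonconstant. So
$G|\T$ is a real-analytic homeomorphism of rotation number $\theta$.

Theorem~\ref{HS} gives a quasisymmetric $h$ with $Gh=hR_\theta$. Precomposing $h$ with
a rotation, we may assume that $\phi_n(c)\to h(c)$. For each $k\ge0$ we have
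$F_n^k(c)\to R_\theta^k(c)$ and
$$\phi_n(F_n^k(c))=\psi_n(F_n^k(c))=G_n^k(\phi_n(c))\longrightarrow h(R_\theta^k(c)).$$
The points $R_\theta^k(c)$ are dense, and $\phi_n,\psi_n$ preserve cyclic order. The
uniform convergence follows.
\end{proof}

\subsubsection{Collisions}
Put $\chi_n=\phi_n\eta_n$, so that
$$G_n\psi_n=\chi_nF .$$
The maps $\chi_n$ and $\psi_n$ agree on $Q$. We may assume that they converge
uniformly on $\T\cup Q$ to a map $\iota$, with $\iota=h$ on $\T$. Set
$$Z=V\cup Q,\qquad Z_n=\chi_n(Z),\qquad Q_n=\chi_n(Q).$$
Then $Z_n$ contains $G_n(Q_n)$ and all the critical values of $G_n$. A
\emph{collision} is a point with at least two preimages under $\iota|Z$.

\begin{lemma}\label{local}
Suppose that $G(a)$ is not a collision. Then $a$ has a neighborhood on which
$G_n\to G$ uniformly, and which contains at most one point of $G_n^{-1}(Z_n)$ for
large $n$.
\end{lemma}

\begin{proof}
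Take a small disk $U$ about $G(a)$ containing at most one point of $Z_n$ for large
$n$. Every component of $G_n^{-1}(U)$ is then a disk containing at most one point of
$G_n^{-1}(Z_n)$. Choose $b$ with $G_n(b)\to G(b)\notin\overline U$. Choose a closed
disk $N$ about $a$ such that $G(N)\subset U$ and $G_n\to G$ uniformly on $\partial N$.

For large $n$, the circle $\partial N$ lies in a component $U_n$ of $G_n^{-1}(U)$. The
complement of $U_n$ is connected, misses $\partial N$, and contains $b\notin N$. Hence
$N\subset U_n$. This gives the second claim, and Montel's theorem gives the first.
\end{proof}

\begin{lemma}\label{away}
The set $S=\iota(Q)\cap\T$ is empty.
\end{lemma}

\begin{proof}
Let $a=\iota(x)\in S$ with $x\in Q$. The distinct points $\chi_n(x)$ and $\chi_n(x^*)$
of $G_n^{-1}(Z_n)$ both tend to $a$. By Lemma~\ref{local}, $G(a)$ is a collision. It
lies on $\T$, and $\iota$ is injective on $V$, so $G(a)\in S$. Thus $G$ maps the finite
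set $S$ into itself. But $G|\T$ has no periodic point.
\end{proof}

\begin{lemma}\label{injective}
There are no collisions. Consequently $\iota$ is injective, and $G_n\to G$ uniformly
on $\hC$.
\end{lemma}

\begin{proof}
Put $Y_n=\hC-Z_n$ and suppose that there is a collision. Since the points of
$\chi_n(V)$ stay apart, $Y_n$ contains non-peripheral annuli of moduli tending to
infinity. By Theorem~\ref{geodesics}(1), at most $|Z|-3$ primitive closed geodesics of
$Y_n$ are shorter than $\ell_0$. So we may assume that there are $k\ge1$ and
$0<\epsilon<\ell_0$ with the following property. The primitive closed geodesics of
$Y_n$ shorter than $\epsilon$ are $k$ disjoint simple curves
$\gamma_1,\dots,\gamma_k$, depending on $n$, and their lengths
$\ell_1,\dots,\ell_k$ tend to zero.

Let $W\supset Z_n$ be finite, and let $\delta$ be a simple closed geodesic of $\hC-W$
which is shorter than $\epsilon$ and non-peripheral in $Y_n$. We claim that $\delta$
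misses $\T$, if $\epsilon$ is small and $n$ is large. One side of $\delta$ contains two
points of $\chi_n(V)$, which are a definite distance apart. The collar on that side has
large modulus, so the closure of the other side has small diameter. That side contains
two points of $Z_n$, and hence a point of $Q_n$. The claim follows from
Lemma~\ref{away}.

In particular, the curves $\chi_n^{-1}(\gamma_i)$ form a multicurve in
$\hC-(\T\cup Q)$. Let $M$ be its Thurston matrix for $F$. Apply
Theorem~\ref{geodesics}(2) to $Y_n'=Y_n\cap G_n^{-1}(Y_n)$. It gives a constant $C$,
independent of $n$, such that
\begin{equation}\label{sum}
\frac1{\ell_i}\le C+\sum_\delta\frac1{\ell_{Y_n'}(\delta)} .
\end{equation}
Here $\delta$ runs over the simple closed geodesics of $Y_n'$ which are shorter than
$\epsilon$ and homotopic to $\gamma_i$ in $Y_n$.

Each $\delta$ misses $\T$ and encloses at least two points of $Q_n$, so it is
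non-peripheral in $G_n^{-1}(Y_n)$. Let $\delta'$ be the geodesic in its class there.
Distinct curves $\delta$ give distinct curves $\delta'$, because the annulus between two
of them contains a point of $G_n^{-1}(Z_n)$. By the Schwarz lemma, $\delta'$ has length
at most $\ell_{Y_n'}(\delta)<\epsilon$. Since $G_n:G_n^{-1}(Y_n)\to Y_n$ is a local
isometry, $\delta'$ covers some $\gamma_j$, say $m$ times, and
$$\frac1{\ell_{Y_n'}(\delta)}\le\frac1{m\,\ell_j}.$$
By (F), the curves $\delta'$, $\delta$ and $\gamma_i$ are homotopic in
$\hC-(\T\cup Q_n)$, and $\psi_n^{-1}(\gamma_i)$ is homotopic to $\chi_n^{-1}(\gamma_i)$ in
$\hC-(\T\cup Q)$. So the component $\psi_n^{-1}(\delta')$ of
$F^{-1}(\chi_n^{-1}(\gamma_j))$ contributes $1/m$ to $M_{ij}$.

For the vector $v=(1/\ell_i)$, inequality \eqref{sum} now gives
$v\le Mv+C\mathbf 1$. By Lemma~\ref{off} the spectral radius of $M$ is less than one,
so $v\le C(I-M)^{-1}\mathbf 1$. Only finitely many matrices $M$ can occur, as their size
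and the degree of $F$ are bounded. Hence $v$ is bounded, which contradicts
$\ell_i\to0$.

The last assertion follows from Lemmas~\ref{away} and~\ref{local}.
\end{proof}

\subsection{The limit realizes $F$}
By Lemma~\ref{injective}, $G$ has degree $2d-1$, its critical values lie in $\iota(Z)$,
and $G\iota=\iota F$ on $\T\cup Q$. The maps $\iota\chi_n^{-1}$, defined on $\T\cup Q_n$,
tend to the identity. Extend them across a fixed annulus about $\T$ and fixed disks
about the points of $\iota(Q)$. We get symmetric homeomorphisms $\alpha_n\to\id$ of
$\hC$ with
$$\alpha_n\chi_n=\iota\quad\text{on }\T\cup Q .$$

\begin{lemma}\label{lift}
For large $n$ there are symmetric homeomorphisms $\beta_n\to\id$ with
$\alpha_nG_n=G\beta_n$.
\end{lemma}

\begin{proof}
The branched coverings $K_n=\alpha_nG_n$ tend uniformly to $G$, and their critical values
lie in $\iota(Z)$. About each $y\in\iota(Z)$ take small disks $U_y\Subset U_y'$, with the
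$U_y'$ disjoint. For $G(x)\notin\bigcup U_y$ and large $n$, define $\beta_n(x)$ by applying
to $K_n(x)$ the local inverse of $G$ that sends $G(x)$ to $x$.

Let $N\subset N'$ be components of $G^{-1}(U_y)$ and $G^{-1}(U_y')$, mapped with degree
$m$. For large $n$, the set $\overline N$ lies in a component $N_n$ of $K_n^{-1}(U_y')$.
This is a disk on which $K_n$ is branched only over $y$. The curve $K_n(\partial N)$ winds
$m$ times about $y$, so $K_n|N_n$ has degree $m$. Hence $K_n|N_n$ and $G|N'$ are isomorphic
branched coverings of $U_y'$. The isomorphism which agrees with $\beta_n$ at one point of
$\partial N$ agrees with it along $\partial N$, and it extends $\beta_n$ over $N$.

Now $G\beta_n=K_n$ everywhere. Over $\hC-\iota(Z)$, the map $\beta_n$ is a morphism of
connected coverings of equal degree, so it is a homeomorphism. Its mirror image solves the
same equation and agrees with it at points far from $G^{-1}(\iota(Z))$. So $\beta_n$ is
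symmetric, by uniqueness of lifts. Letting the disks shrink slowly gives $\beta_n\to\id$.
\end{proof}

\begin{proposition}\label{model}
There are homeomorphisms $\phi,\psi$ of $\hC$ which preserve $E$, equal $\iota$ on
$\T\cup Q$, and satisfy $G\psi=\phi F$. Their restrictions to $E$ are isotopic rel
$\T\cup(Q\cap E)$.
\end{proposition}

\begin{proof}
For a large $n$ put $\phi=\alpha_n\chi_n$ and $\psi=\beta_n\psi_n$. Then $G\psi=\phi F$, and
on $\T\cup Q$ we have $\phi=\iota$ and $G\psi=G\iota$. It follows that $\psi=\iota$ on $\T$,
where $G$ is injective. It also follows that $\psi=\iota$ on $Q$, since $\psi$ is close to
$\iota$ there and the fibers of $G$ are finite.

Fix a point $b\in\T-\bigcup_nO_n$. Fix finitely many loops generating
$\pi_1(E-\iota(Q),h(b))$, each meeting $\T$ only at $h(b)$. Let $\sigma$ be one of them, and
put $\tau=\phi^{-1}(\sigma)$. Proposition~\ref{finite} and the isotopy from the identity to
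$\eta_n$ give homotopies
$$\psi_n(\tau)\simeq\phi_n(\tau)\simeq\chi_n(\tau)=\alpha_n^{-1}(\sigma)
\quad\text{in }E-Q_n .$$
Apply $\beta_n$, and use that $\beta_n\alpha_n^{-1}$ is close to the identity. We obtain
$$\psi\phi^{-1}(\sigma)\simeq\beta_n\alpha_n^{-1}(\sigma)\simeq\sigma
\quad\text{in }E-\iota(Q).$$
Throughout these homotopies the base point stays in a short arc of $\T$ about $h(b)$, so the
closed path it traces is null-homotopic. Thus $\psi\phi^{-1}$ acts trivially on
$\pi_1(E-\iota(Q),h(b))$, and Theorem~\ref{artin} gives the isotopy.
\end{proof}

\subsection{Proof of Theorem A}

\subsubsection{Sufficiency}
We first restore the positions of the points of $A$. The homeomorphism $\phi s$ of
$\overline\Delta$ has the quasisymmetric boundary values $h$. It is therefore isotopic rel
$\T\cup A$ to a quasiconformal homeomorphism $H$ of $\overline\Delta$. (Write it as a
quasiconformal extension of $h$ composed with a homeomorphism fixing $\T$, and isotope the
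latter to a diffeomorphism which is the identity near $\T$.) So there is an isotopy $\omega_t$
of $\hC$, fixing $E\cup A$ pointwise, with $\omega_0=\id$ and $\phi s\omega_1=H$ on $\Delta$.

All critical values of $f$ lie in $E\cup A$. Hence $\omega_t$ lifts to an isotopy
$\widetilde\omega_t$ with $\widetilde\omega_0=\id$ and $f\widetilde\omega_t=\omega_tf$. The lift
fixes $f^{-1}(E\cup A)\supset\T\cup P$ pointwise, and so it preserves $E$. Define
$$\Phi=\phi s\omega_1=\begin{cases}\phi&\text{on }E,\\ H&\text{on }\Delta,\end{cases}
\qquad\qquad
\Psi=\begin{cases}\psi\widetilde\omega_1&\text{on }E,\\ H&\text{on }\Delta.\end{cases}$$
By Proposition~\ref{model} these homeomorphisms are isotopic rel
$\overline\Delta\cup P\supset P_f$. On $E$ we have
$G\Psi=\phi sf\widetilde\omega_1=\Phi f$. Therefore
$$\widehat G:=\Phi f\Psi^{-1}=\begin{cases}G&\text{on }E,\\
HR_\theta H^{-1}&\text{on }\Delta,\end{cases}$$
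and this map is quasiregular.

Give $\Delta$ the image under $H$ of the standard conformal structure. Pull it back to the
iterated preimages of $\Delta$, and use the standard structure elsewhere. The result is
$\widehat G$-invariant. It has bounded dilatation, because $\widehat G$ is holomorphic outside
$\overline\Delta$. Let $\xi$ be a quasiconformal map which straightens it, and put
$$g=\xi\widehat G\xi^{-1},\qquad\phi_1=\xi\Phi,\qquad\phi_2=\xi\Psi .$$
Then $g$ is rational, $f=\phi_1^{-1}g\phi_2$, and $\phi_1,\phi_2$ are isotopic rel $P_f$. On
$\Delta$ both equal the conformal map $\xi H$, which conjugates $R_\theta$ to $g$.

The quasidisk $\xi(\Delta)$ is thus an invariant subdisk of a Siegel disk $D_g$. Its boundary
contains the critical point $\phi_2(c)$, so it is all of $D_g$. Finally
$P_g-\overline{D_g}=\phi_1(P)$ is finite. Hence $g$ belongs to $R_\theta^{geom}$ and realizes
$f$.

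\subsubsection{Necessity}
Suppose that $g$ realizes $f$ and that $\Gamma$ is an obstruction outside $\overline\Delta$.
Then $\phi_1(\Gamma)$ is an obstruction for $g$. It lies in $\hC-(\overline{D_g}\cup P_g)$, which
is a component of $\hC-P_g$ because $\partial D_g\subset P_g$. This component contains a
non-peripheral curve, so it is a disk with at least two punctures, and not an annulus. That
contradicts Theorem~\ref{mcmullen}. \qed

\section{Appendix}

Besides standard surface topology and quasiconformal theory, we have used the following
results.

\subsection{Thurston obstructions}

\begin{quoted}[Thurston; see \cite{DH}]\label{thurston}
Let $f$ be a branched covering with $5\le|P_f|<\infty$ and no Thurston obstruction. Then
pullback of complex structures by $f$ has exactly one fixed point in the Teichm\"uller space
of $(\hC,P_f)$.
\end{quoted}

\begin{quoted}[{McMullen \cite[Theorem B.4]{McM}}]\label{mcmullen}
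If a rational map $g$ with infinite postcritical set has a Thurston obstruction, then some
curve of the obstruction lies in a component of $\hC-P_g$ which is an annulus.
\end{quoted}

\subsection{Homeomorphisms of the circle and the disk}

\begin{quoted}[Herman and \'Swi\c{a}tek \cite{H,Sw}]\label{HS}
A real-analytic homeomorphism of $\T$, possibly with critical points, whose rotation number is
an irrational of bounded type is quasisymmetrically conjugate to the rotation.
\end{quoted}

\begin{quoted}[Douady and Earle \cite{DE}]\label{DE}
Every homeomorphism $u$ of $\T$ has a continuous extension
$\widehat u:\overline\Delta\to\overline\Delta$ such that $u\mapsto\widehat u$ commutes with pre-
and postcomposition by automorphisms of $\Delta$, and $\widehat u(0)=0$ exactly when
$\int_\T u\,|dz|=0$.
\end{quoted}

\begin{quoted}[{Artin; see \cite[Chapter 1]{Bi}}]\label{artin}
Let $X$ be a finite subset of the interior of a closed disk $E$, and let $b\in\partial E$. A
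homeomorphism of $E$ which fixes $\partial E\cup X$ pointwise and acts trivially on
$\pi_1(E-X,b)$ is isotopic to the identity rel $\partial E\cup X$.
\end{quoted}

\subsection{Short geodesics}

\begin{quoted}[{\cite[\S6 and Theorem 7.1]{DH}}]\label{geodesics}
Let $Y$ be a hyperbolic Riemann surface and $\ell_0=\log(\sqrt2+1)$.
\begin{itemize}
\item[(1)] The primitive closed geodesics shorter than $\ell_0$ are simple and pairwise disjoint.
A simple closed geodesic of length $\ell$ has an embedded collar on each side, whose modulus
depends only on $\ell$ and tends to infinity as $\ell\to0$.
\item[(2)] Let $Y'$ be $Y$ with $p$ points removed, let $0<\epsilon<\ell_0$, and let $\gamma$ be a
simple closed geodesic of $Y$. Then
$$\frac1{\ell_Y(\gamma)}\le\frac2\pi+\frac{p+1}\epsilon+\sum_\delta\frac1{\ell_{Y'}(\delta)},$$
where $\delta$ runs over the simple closed geodesics of $Y'$ which are shorter than $\epsilon$ and
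homotopic to $\gamma$ in $Y$.
\end{itemize}
\end{quoted}

\begin{thebibliography}{McM}

\bibitem[Bi]{Bi} J. Birman, \emph{Braids, Links, and Mapping Class Groups}, Ann. of Math. Studies
82, Princeton Univ. Press, 1974.

\bibitem[CT]{CT} G. Cui and Tan Lei, \emph{A characterization of hyperbolic rational maps},
Invent. Math. 183 (2011), 451--516.

\bibitem[DeM]{DeM} L. DeMarco, \emph{Iteration at the boundary of the space of rational maps},
Duke Math. J. 130 (2005), 169--197.

\bibitem[Do]{Do} A. Douady, \emph{Disques de Siegel et anneaux de Herman}, Ast\'erisque 152--153
(1987), 151--172.

\bibitem[DE]{DE} A. Douady and C. Earle, \emph{Conformally natural extension of homeomorphisms of
the circle}, Acta Math. 157 (1986), 23--48.

\bibitem[DH]{DH} A. Douady and J. Hubbard, \emph{A proof of Thurston's topological
characterization of rational functions}, Acta Math. 171 (1993), 263--297.

\bibitem[FZ]{FZ} Y. Fu and Y. Zhang, \emph{Mating Siegel and Thurston quadratic polynomials},
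arXiv:2402.17475.

\bibitem[H]{H} M. Herman, \emph{Conjugaison quasi sym\'etrique des hom\'eomorphismes analytiques du
cercle \`a des rotations}, manuscript, 1987.

\bibitem[Lu]{Lu} Y. Luo, \emph{Limits of rational maps, $\mathbb R$-trees and barycentric
extension}, arXiv:1905.00915.

\bibitem[McM]{McM} C. McMullen, \emph{Complex Dynamics and Renormalization}, Ann. of Math. Studies
135, Princeton Univ. Press, 1994.

\bibitem[PT]{PT} K. Pilgrim and Tan Lei, \emph{Combining rational maps and controlling
obstructions}, Ergodic Theory Dynam. Systems 18 (1998), 221--245.

\bibitem[Sw]{Sw} G. \'Swi\c{a}tek, \emph{On critical circle homeomorphisms}, Bol. Soc. Brasil. Mat.
29 (1998), 329--351.

\bibitem[W]{W} X. Wang, \emph{A decomposition theorem for Herman maps}, arXiv:1203.5563.

\bibitem[Zh1]{Zh1} G. Zhang, \emph{Dynamics of Siegel rational maps with prescribed combinatorics},
arXiv:0811.3043.

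\bibitem[Zh2]{Zh2} G. Zhang, \emph{Topological characterisation of rational maps with Siegel
disks}, Math. Proc. Cambridge Philos. Soc. 172 (2022), 1--41.

\bibitem[Zh3]{Zh3} G. Zhang, \emph{All bounded type Siegel disks of rational maps are quasi-disks},
Invent. Math. 185 (2011), 421--466.

\bibitem[ZJ]{ZJ} G. Zhang and Y. Jiang, \emph{Combinatorial characterization of sub-hyperbolic
rational maps}, Adv. Math. 221 (2009), 1990--2018.

\end{thebibliography}

\end{document}
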